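\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{introcorollary}[theoremletter]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Sch}{\mathrm{S}}
\newcommand{\far}{\mathrm{far}}
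\newcommand{\near}{\mathrm{near}}
\newcommand{\varps}{\varepsilon}

\begin{document}

\title[Quantum metrics on higher rank lattices]{Quantum metrics from dual Dirac operators on higher rank lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the dual Dirac operator turns the reduced $C^*$-algebra of every torsion-free uniform lattice in $\SL_3(\RR)$ or $\SL_3(\CC)$ into a compact quantum metric space. The same follows for Connes' $\theta$-summable spectral triple on the symmetric space. For the fundamental group of an arbitrary closed manifold of non-positive curvature, we show that the commutator seminorm controls the $C^*$-norm up to a logarithmic factor.
\end{abstract}

\maketitle

\section{Introduction}

A spectral triple $(\mathcal A,H,D)$ determines a seminorm $L(a):=\|[D,a]\|$, and Connes \cite{Con89} observed that
\[
d_L(\mu,\nu):=\sup\{|\mu(a)-\nu(a)| \mid L(a)\leq 1\}
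\]
defines a distance between states. For the Dirac operator of a closed spin manifold it extends the geodesic distance. When $d_L$ induces the weak$^*$ topology, one has a \emph{compact quantum metric space} in the sense of Rieffel \cite{Rie98,Rie99}, and the triple is called a \emph{spectral metric space}.

Connes' first non-commutative examples came from discrete groups, and deciding which of them are metric has turned out to be hard. For the operator of multiplication by a word length, the answer is positive for $\ZZ^n$ \cite{Rie02}, for hyperbolic groups \cite{OR05} and for groups of polynomial growth \cite{CR17}. Austad and Kyed \cite{AK25} proposed to look for further examples by varying the data, and found some among quantum groups. Klisse \cite{Kli26} recently gave the first word length for which the answer is negative, and it can be negative even for a group with the rapid decay property \cite{AK26}. Rapid decay does produce quantum metrics if one takes sufficiently many iterated commutators \cite{AC04,BVZ15}, but these are no longer the metrics of a spectral triple.

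Lattices in simple Lie groups of higher rank lie outside all of the positive results for a single commutator. The method of Ozawa and Rieffel needs a Haagerup inequality with no polynomial factor, and this already fails for $\ZZ^2$ \cite[Proposition 5.2]{OR05}. The arguments in \cite{CR17,AK25} need amenability, whereas higher rank lattices are not even weakly amenable \cite{Haa16}. In this paper we show that uniform lattices in $\SL_3$ nevertheless give spectral metric spaces.

We use the Dirac operator that non-positive curvature provides. Let $\Gamma$ act properly, cocompactly and isometrically on a Hadamard manifold $X$, and let $o\in X$ have trivial stabiliser. Let $\SS$ be a finite-dimensional module for the Clifford algebra of $T_oX$, with Clifford multiplication $c$. On $\ell^2(\Gamma)\otimes\SS$ put
\begin{equation}\label{eq:dirac}
(D\xi)(x):=c\big(\exp_o^{-1}(xo)\big)\xi(x).
\end{equation}
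This is an unbounded form of the \emph{dual Dirac} construction of Mishchenko and Kasparov \cite{Mis74,Kas88}; see also \cite[Section IV.9]{Con94} and the discussion in \cite[Section 7]{FGM25}. For $\Gamma=\ZZ^n$ it is the Dirac operator of the dual flat torus. In general, $|D|$ is multiplication by the length function $\ell(x):=d(o,xo)$.

\begin{theoremletter}\label{thm:A}
Let $\Gamma$ be a uniform lattice in $\SL_3(\RR)$ or $\SL_3(\CC)$, and let $o$ be a point of the symmetric space with trivial stabiliser in $\Gamma$. Then $(\CC\Gamma,\ell^2(\Gamma)\otimes\SS,D)$ is a spectral metric space over $C^*_{\mathrm{red}}(\Gamma)$.
\end{theoremletter}

We know of no earlier proof that a geometrically defined spectral triple on a lattice in a simple Lie group of higher rank is metric.

Connes' $\theta$-summable triple for a discrete subgroup of a semisimple Lie group \cite[Section IV.9]{Con94} acts on the square integrable forms on $X$. Its Dirac operator is the Witten deformation of $d+d^*$ by the function $\frac12 d(o,\cdot)^2$. Its seminorm dominates that of $D$, which gives the following.

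\begin{introcorollary}\label{cor:B}
For every torsion-free uniform lattice in $\SL_3(\RR)$ or $\SL_3(\CC)$, Connes' $\theta$-summable spectral triple is a spectral metric space.
\end{introcorollary}

For general $X$ we prove the following estimate, which does not use rapid decay. Without the logarithm it would say that $d_L$ is bounded.

\begin{theoremletter}\label{thm:C}
Let $\Gamma$, $X$ and $o$ be as in \eqref{eq:dirac}. There is a constant $C$ such that every $T\in\CC\Gamma$ of trace zero which is supported in $\{\ell\leq R\}$ satisfies
\[
\|T\|\leq C\log(2+R)\,\|[D,T]\|.
\]
\end{theoremletter}

These results have two limitations. They concern $D$, and we do not decide whether the length operator $|D|$, or a word length, is metric on these lattices. Moreover, we do not prove Theorem \ref{thm:A} for other groups of higher rank. Remark \ref{rem:limits} locates the two obstacles in the argument.

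The logarithm in Theorem \ref{thm:C} arises because each dyadic scale contributes a bounded amount to $\|T\|$. Theorem \ref{thm:A} requires the contribution of the scale $R$ to be summable, and we show that it is $O(R^{-c})$. We split this contribution into $M$ self-adjoint pieces of norm $O(1/M)$, using horospherical coordinates. A product of $\nu$ such pieces, taken in increasing order, is a sum over paths in $\Gamma$. Viewed from its starting point, such a path makes a long jump at every step, and each jump gains a power of $R$. Changing the viewpoint costs a fixed power of $R$, by Lafforgue's rapid decay theorem \cite{Laf00}, and this cost is paid only once. Long ordered products are therefore negligible. An elementary argument with polynomials then improves the trivial bound $O(1)$ on the sum of the pieces to $O(M^{-1/2})$.

Three of the ingredients have clear precedents. Passing to base points at infinity goes back to Rieffel \cite{Rie02}, smooth cutoffs of the kernel are used by Christ and Rieffel \cite{CR17}, and the counting in Lemma \ref{lem:boxes} is a version of Haagerup's argument \cite{Haa79}.

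\subsubsection*{Notation}
Operators on $\ell^2$-spaces are identified with their kernels, and functions with multiplication operators. The projection onto a subset $E$ is written $1_E$, and $m\circ S$ is the entrywise product of kernels. For a function $\phi$ we put $\Delta\phi(x,y):=\phi(y)-\phi(x)$. We say that $S$ has \emph{$\phi$-propagation at most $r$} if $S(x,y)=0$ whenever $|\Delta\phi(x,y)|>r$. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{\HS}$ the Hilbert--Schmidt norm. The letter $C$ denotes constants that depend only on the group, its action and fixed auxiliary choices.

\section{Preliminaries}

\subsection{Compact quantum metric spaces}

We let $\CC\Gamma$ act on $\ell^2(\Gamma)$ by the right regular representation, which inversion intertwines with the left one. Its elements are thus the kernels
\[
T(x,y)=f(x^{-1}y)
\]
with $f$ finitely supported. The trace of $T$ is $f(1)$, and we write $\|T\|_2:=\|f\|_2$. We will use Rieffel's criterion in the following form.

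\begin{theorem}[{\cite[Theorem 1.8]{Rie98}, \cite[Proposition 1.3]{OR05}}]\label{thm:criterion}
Let $L$ be a $*$-invariant seminorm on $\CC\Gamma$ with $L(1)=0$. Then $d_L$ induces the weak$^*$ topology on the state space of $C^*_{\mathrm{red}}(\Gamma)$ if and only if the set of $T$ with trace zero and $L(T)\leq1$ is totally bounded in norm.
\end{theorem}

\subsection{Schur multipliers}

For a function $m$ on a product of two sets, $\|m\|_{\Sch}$ is the infimum of $\sup\|a\|\sup\|b\|$ over all factorisations $m(x,y)=\langle a(x),b(y)\rangle$ through a Hilbert space. This norm is submultiplicative, and $\|m\circ S\|\leq\|m\|_{\Sch}\|S\|$. We record four standard facts.

\begin{itemize}
\item[(S1)] Let $\phi,a,b$ take values in Euclidean spaces, and let $F$ be smooth and compactly supported. By Fourier inversion, the kernel $F(\Delta\phi(x,y),a(x),b(y))$ has Schur norm at most $\|\widehat F\|_1$.
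\item[(S2)] Suppose that $S=\sum_aS_a$ with $S_a$ supported in $E_a\times F_a$, and that each point lies in at most $k$ of the $E_a$ and in at most $k$ of the $F_a$. Then $\|S\|\leq k\sup_a\|S_a\|$. The same holds for Schur norms.
\item[(S3)] If $\phi$ is real and $S$ has $\phi$-propagation at most $r$, then $\|[\phi,S]\|\leq Cr\|S\|$. This follows from (S1).
\item[(S4)] For real $\phi$, let $[S]_\phi$ be the least constant such that $1_{\{\phi\geq a+r\}}S1_{\{\phi\leq a\}}$ and $1_{\{\phi\leq a\}}S1_{\{\phi\geq a+r\}}$ have norm at most $[S]_\phi/r$ for all $a\in\RR$ and $r>0$. Writing $1/p=\int_0^\infty e^{-tp}\,dt$ shows that $[S]_\phi\leq\|[\phi,S]\|$. Directly from the definition,
\[
[S]_{\max(\phi_1,\dots,\phi_k)}\leq\sum_i[S]_{\phi_i},\qquad [S]_{\phi'}\leq 2[S]_\phi+4\|\phi-\phi'\|_\infty\|S\|.
\]
\end{itemize}

\begin{lemma}\label{lem:localise}
Let $\Phi$ take values in $\RR^n$ and let $t>0$. There is a real symmetric Schur multiplier $S\mapsto S_t$ of norm one such that $S_t$ has $\Phi$-propagation at most $2t$ and
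\begin{gather*}
\|S_t\|\leq\sup_{w\in\RR^n}\big\|1_{\{|\Phi-w|\leq t\}}\,S\,1_{\{|\Phi-w|\leq t\}}\big\|,\\
\|S-S_t\|\leq C\min\Big(t^{-1}\max_i\|[\Phi_i,S]\|,\ t^{-2}\max_{i,j}\|[\Phi_i,[\Phi_j,S]]\|\Big).
\end{gather*}
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth, real, even function supported in the unit ball, with $\int\chi^2=1$. Put $S_t:=(\chi*\chi)(\Delta\Phi/t)\circ S$. With $\chi_w:=\chi((\Phi-w)/t)$ we have $S_t=t^{-n}\int\chi_wS\chi_w\,dw$ and $t^{-n}\int\chi_w^2\,dw=1$. This gives the first estimate. Also, $S_t$ is the average of $e^{i\langle\zeta,\Phi\rangle/t}Se^{-i\langle\zeta,\Phi\rangle/t}$ over a symmetric probability measure in $\zeta$ with finite moments. Taylor's formula gives the second estimate.
\end{proof}

\subsection{Lattices in $\SL_3$}\label{sec:sl3}

Let $\KK$ be $\RR$ or $\CC$, let $G:=\SL_3(\KK)$, and let $K$ be its subgroup of unitary matrices. After conjugating the lattice we may take $o=K\in G/K$. Then $\exp_o^{-1}(xo)$ is the Hermitian matrix $\frac12\log(xx^*)$, and $\ell(x)$ is its Hilbert--Schmidt norm. In particular $\ell(x)$ is comparable to $\log\|x\|$. Balls are taken with respect to $d(x,y):=\ell(x^{-1}y)$. The one deep result that we need is the following.

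\begin{theorem}[{\cite{Laf00}}]\label{thm:RD}
For a uniform lattice $\Gamma$ in $G$ there are constants $C$ and $s_0$ such that
\[
\|\xi*h\|_2\leq C(1+r)^{s_0}\|\xi\|_2\|h\|_2
\]
whenever $\xi,h\in\ell^2(\Gamma)$ and $\xi$ is supported in a ball of radius $r$.
\end{theorem}

Write the Iwasawa decomposition $G=NAK$ as $x=n_xa_xk_x$, where
\[
n_x=\begin{pmatrix}1&u&s\\0&1&v\\0&0&1\end{pmatrix},\qquad a_x=\diag(e^{h_1},e^{h_2},e^{h_3}).
\]
Put $\alpha:=h_1-h_2$ and $\beta:=h_2-h_3$. For $p\in\RR^2$ let
\[
H(p,r):=\{x\mid |(\alpha(x),\beta(x))-p|\leq r\},\qquad H(r):=H(0,r).
\]
Let $w_0$ be the antidiagonal permutation matrix. The automorphism $\iota(x):=w_0(x^{-1})^{\mathsf T}w_0$ induces an isometry of $G/K$ fixing $o$. It interchanges $\alpha$ with $\beta$, $u$ with $-v$, and $h_1$ with $-h_3$. Since we treat all uniform lattices, every estimate below has a mirror image under $\iota$.

For a line $\omega\subset\KK^3$, let $\Pi_\omega$ be the orthogonal projection onto $\omega^\perp$, and put
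\[
\tau_\omega(z):=\log\|\Pi_\omega z\|_{\HS}\qquad(z\in G).
\]
Let $\omega(x):=x^{-1}\KK e_1=k_x^{-1}\KK e_1$. Computing the last two rows of $a_x^{-1}n_x^{-1}n_ya_y$ gives the identity on which the proof turns:
\begin{equation}\label{eq:key}
\begin{gathered}
\tau_{\omega(x)}(x^{-1}y)=t(x,y)+h_3(y)-h_2(x),\\
\text{where}\quad t(x,y):=\tfrac12\log\big(|\Delta v(x,y)|^2+e^{2\beta(x)}+e^{2\beta(y)}\big).
\end{gathered}
\end{equation}
The left side describes $y$ as seen from $x$, while the right side uses only horospherical coordinates.

Fix a smooth function $\theta\colon\RR\to[0,1]$ which equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$, and put
\[
\E^v_\sigma:=\theta(\log|\Delta v|-\sigma),\qquad \E^u_\sigma:=\theta(\log|\Delta u|-\sigma)\qquad(\sigma\in\RR).
\]
By (S1), these kernels have uniformly bounded Schur norms. We also let $\vartheta$ be the smooth function on $\RR$ which equals $1$ on $(-\infty,1]$ and $\theta(\frac12\log r)$ at $r>0$.

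\begin{lemma}\label{lem:kernel-t}
We have $\|\theta(t-\sigma)\|_{\Sch}\leq C$ for all $\sigma$. For $r\geq0$, the restriction of $\theta(t-\sigma)-\E^v_\sigma$ to $\{\beta\leq\sigma-r\}^2$ has Schur norm at most $Ce^{-2r}$.
\end{lemma}

\begin{proof}
Put $w:=e^{-\sigma}\Delta v$, $p:=e^{2(\beta(x)-\sigma)}$ and $q:=e^{2(\beta(y)-\sigma)}$. The first kernel is $\vartheta(|w|^2+p+q)$. On the region $p,q\geq0$ this agrees with a fixed smooth function of compact support, so (S1) applies. The second kernel is
\[
(p+q)\int_0^1\vartheta'\big(|w|^2+\varrho(p+q)\big)\,d\varrho
\]
with $0\leq p,q\leq e^{-2r}$, and (S1) applies to the integral.
\end{proof}

\section{Dual Dirac operators}

\subsection{The spectral triple}

Consider the general situation of \eqref{eq:dirac}, with the convention that $c(\zeta)$ is self-adjoint and $c(\zeta)^2=|\zeta|^2$. Put $\Phi(x):=\exp_o^{-1}(xo)$. Non-positive curvature makes $\exp_o^{-1}$ a contraction, so $|\Phi(x)-\Phi(y)|\leq d(x,y)$. Hence $L(T):=\|[D,T]\|$ is finite for $T\in\CC\Gamma$. Since $D^2=\ell^2$, the resolvent of $D$ is compact, and we have a spectral triple.

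Taking the anticommutator of $[D,T]$ with $c(\zeta)$, and applying $[D,T]$ to vectors supported at the identity, we obtain
\begin{equation}\label{eq:basic}
\|[\langle\zeta,\Phi\rangle,T]\|\leq|\zeta|\,L(T),\qquad \|\ell f\|_2\leq L(T).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Assume that $L(T)\leq1$. Let $m(r)$ be the norm of the compression of $T$ to a ball of radius $r$ in $\Gamma$. It does not depend on the centre, and it tends to $\|T\|$.

Choose $r_0$ such that every point of $X$ is within $r_0$ of $\Gamma o$, and put $\varrho:=r_0+2$. Choose $\varps\in(0,1/8)$ such that $d(\exp_o\varrho\zeta,\exp_o\varrho\zeta')\leq1$ for all unit vectors with $|\zeta-\zeta'|\leq4\varps$. We claim that, for $r\geq4\varrho$, each set
\[
E_w:=\{x\mid\ell(x)\leq r,\ |\Phi(x)-w|\leq\varps r\}
\]
lies in a ball of radius $r-1$. This is clear if $|w|<r/2$. Otherwise every $x\in E_w$ has $\ell(x)\geq\varrho$, and the directions of $\Phi(x)$ and $w$ differ by at most $4\varps$. Then $xo$ is within $r-\varrho+1$ of $\exp_o(\varrho w/|w|)$, and the claim follows.

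The $\Phi$-propagation of $T$ is at most $R$. So \eqref{eq:basic}, (S3) and Lemma \ref{lem:localise} with $t=\varps r$ give
\[
m(r)\leq m(r-1)+C\min(r^{-1},Rr^{-2})\qquad(r\geq4\varrho).
\]
Finally $m(4\varrho)\leq C\|f\|_2\leq C$, because $f(1)=0$ and $\ell$ is bounded below away from the identity. Summing over $r$ finishes the proof.
\end{proof}

\subsection{Commutators at infinity}

From here until the end of Section \ref{sec:proof}, $\Gamma$ is as in Theorem \ref{thm:A}. Except in the final step of the proof of that theorem, $T$ is an element of $\CC\Gamma$ with
\begin{equation}\label{eq:standing}
T=T^*,\qquad\|T\|\leq1,\qquad L(T)\leq1.
\end{equation}
The formula $T(x,y)=f(x^{-1}y)$ defines an operator on $\ell^2(\Lambda)$ for every coset $\Lambda=g\Gamma\subset G$. We work on an arbitrary such coset, and \emph{all constants are independent of $T$ and $\Lambda$}. We may therefore translate the coordinates by any element of $G$.

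Let $P(x)$ be the lower right $2\times2$ block of $xx^*$. Explicitly,
\begin{equation}\label{eq:P}
P=e^{2h_3}\left(e^{2\beta}\begin{pmatrix}1&0\\0&0\end{pmatrix}+\begin{pmatrix}v\\1\end{pmatrix}\begin{pmatrix}v\\1\end{pmatrix}^{\!*}\right),\qquad \det P=e^{-2h_1}.
\end{equation}

\begin{lemma}\label{lem:levi}
There is a compact set of invertible upper triangular $2\times2$ matrices with the following property. For every $\Lambda$ it contains a matrix $Q$ such that each entry $\phi$ of the function $\log(QPQ^*)$ satisfies $\|[\phi,T]\|\leq C$ on $\ell^2(\Lambda)$.
\end{lemma}

\begin{proof}
Put $g_j:=\diag(e^{2j},e^{-j},e^{-j})$. By cocompactness there are $z_j\in\Lambda$ such that $z_j^{-1}g_j$ lies in a fixed compact set. Write $z_j^{-1}g_j=k_jl_j$ with $k_j\in K$ and $l_j$ lower triangular. Pass to a subsequence along which $l_j$ converges, and let $Q$ be the lower right block of the limit. Put
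\[
Y_j(x):=e^{-j}l_jg_j^{-1}x=e^{-j}k_j^{-1}z_j^{-1}x.
\]
The map $x\mapsto z_j^{-1}x$ identifies $\Lambda$ with $\Gamma$ and preserves $T$. Hence, by \eqref{eq:basic}, the entries of $\log(Y_jY_j^*)$ have uniformly bounded commutators with $T$.

For fixed $x$, the first row of $Y_j(x)$ is $O(e^{-3j})$, and $Y_jY_j^*\to0\oplus QPQ^*$. As $\det(Y_jY_j^*)=e^{-6j}$, the least eigenvalue has logarithm $O(j)$. Its spectral projection is $e_1e_1^*+O(e^{-3j})$. It follows that the lower right block of $\log(Y_jY_j^*)$ tends to $\log(QPQ^*)$. Bounds on operator norms pass to entrywise limits, which proves the estimate. Multiplying $Q$ on the left by a unitary only conjugates the logarithm, so we can make $Q$ upper triangular.
\end{proof}

Taking the trace in Lemma \ref{lem:levi} bounds $[h_1,T]$, and the mirror image bounds $[h_3,T]$. Thus
\begin{equation}\label{eq:heights}
\|[h_i,T]\|\leq C\qquad(i=1,2,3).
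\end{equation}
Since $h_3(z)=\log\|e_3^*z\|$, translation by $K$ gives $\|[\log\|\zeta^*z\|,T]\|\leq C$ for every unit vector $\zeta\in\KK^3$. Up to a bounded error, $\log\|z\|$ and $\tau_\omega(z)$ are maxima of at most three such functions. By (S4),
\begin{equation}\label{eq:tame}
[T]_{\log\|\cdot\|}\leq C,\qquad [T]_{\tau_\omega}\leq C\quad\text{for all }\omega.
\end{equation}

The next lemma says that moving the cutoff $\E^v_\sigma$ by one unit has little effect.

\begin{lemma}\label{lem:small-steps}
Let $\sigma\in\RR$, $r\geq1$ and $E:=\{\beta\leq\sigma-r\}$. Then
\[
\|1_E\,(\partial_\sigma\E^v_\sigma\circ T)\,1_E\|\leq C/r.
\]
\end{lemma}

\begin{proof}
The kernel $\partial_\sigma\E^v_\sigma$ is supported where $e^\sigma\leq|\Delta v|\leq e^{\sigma+1}$. Partition $\KK$ into cubes of side $e^\sigma$. By (S2), it suffices to treat the compression to a set $\{|v-v_0|\leq e^{\sigma+2}\}$. After a translation by an element of $AN$ we may assume that $v_0=0$ and $\sigma=-2$. The kernel is then $\Delta v\cdot\Psi(\Delta v)$ for a fixed $\Psi\in C_c^\infty(\KK)$. By (S1), it remains to show that
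\[
\|[v,S]\|\leq C/r,\qquad\text{where } S:=1_FT1_F \text{ and } F:=\{|v|\leq1,\ \beta\leq-r\}.
\]

Let $Q$ be given by Lemma \ref{lem:levi}, and let $\Pi(x)$ be the orthogonal projection onto the line through $Q(v(x),1)^{\mathsf T}$. On $F$, formula \eqref{eq:P} shows that the logarithms of the two eigenvalues of $QPQ^*$ differ by $-2\beta+O(1)$. It also shows that the top spectral projection is $\Pi+O(e^{2\beta})$. The traceless part of $\log(QPQ^*)$ is therefore
\[
-\beta\,(2\Pi-1)+O(1).
\]
Together with \eqref{eq:heights} and $\|S\|\leq1$, this gives $\|[\beta\Pi_{ij},S]\|\leq C$. Since $\beta[\Pi_{ij},S]=[\beta\Pi_{ij},S]-[\beta,S]\Pi_{ij}$ and $|\beta|\geq r$, we obtain $\|[\Pi_{ij},S]\|\leq C/r$. Finally, $\Pi_{22}$ is bounded below on $F$, and $\Pi_{12}/\Pi_{22}=(Q_{11}v+Q_{12})/Q_{22}$. The Leibniz rule completes the proof.
\end{proof}

\section{Families of vectors}

We will have to apply $T$ to many vectors at once, while multiplying by cutoffs that depend on the vector. In this section we introduce a norm suited to this purpose.

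Let $\Omega$ be a set. For $\psi\colon\Lambda\times\Omega\to\CC$, let $\pi(\psi)$ be the infimum of $\|w\|$ over all representations
\[
\psi(y,\omega)=\langle\xi(\omega),w(y)\rangle,\qquad w\in\ell^2(\Lambda;\mathcal K),\quad\|\xi(\omega)\|\leq1,
\]
where $\mathcal K$ is a Hilbert space. Taking direct sums shows that $\pi$ is subadditive. Let operators act in the first variable and kernels act by pointwise multiplication. Then $\pi(S\psi)\leq\|S\|\pi(\psi)$ and $\pi(m\psi)\leq\|m\|_{\Sch}\pi(\psi)$.

Fix $\lambda\geq1$ and a real function $\phi$ on $\Lambda$. Let $P_i$ be the projection onto the \emph{slab} $\{i\lambda\leq\phi<(i+1)\lambda\}$, and put
\[
\|\psi\|_\phi:=\Big(\sum_{i\in\ZZ}\pi(P_i\psi)^2\Big)^{1/2}.
\]
By the Cauchy--Schwarz inequality on each slab,
\begin{equation}\label{eq:maximal}
\big\|\sup_\omega|\psi(\cdot,\omega)|\big\|_2\leq\|\psi\|_\phi.
\end{equation}
If $\psi$ does not depend on $\omega$, then $\|\psi\|_\phi$ is its $\ell^2$-norm. We call a kernel $m$ on $\Lambda\times\Omega$ \emph{slabwise bounded} if its restriction to each slab has Schur norm at most $C$. In that case $\|m\psi\|_\phi\leq C\|\psi\|_\phi$. In our applications the families are supported on finite subsets of $\Lambda$, and the operators have finitely many non-zero entries in each row and column.

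\begin{lemma}\label{lem:slabs}
Put $S_{\far}:=\sum_{|i-j|\geq2}P_jSP_i$. Then
\[
\|S_{\far}\psi\|_\phi\leq C\lambda^{-1}[S]_\phi\|\psi\|_\phi,\qquad \|S\psi\|_\phi\leq C\big(\|S\|+\lambda^{-1}[S]_\phi\big)\|\psi\|_\phi.
\]
\end{lemma}

\begin{proof}
Represent $P_i\psi$ by a vector $w_i$ supported in the $i$th slab. For $k\geq1$, the definition of $[S]_\phi$ gives
\[
\sum_{j\,:\,|j-i|\geq2^k}\|P_jSw_i\|^2\leq C4^{-k}\lambda^{-2}[S]_\phi^2\|w_i\|^2.
\]
Summing over $k$ with weights $2^{3k/2}$ yields
\[
\sum_{j\,:\,|j-i|\geq2}|j-i|^{3/2}\|P_jSw_i\|^2\leq C\lambda^{-2}[S]_\phi^2\|w_i\|^2.
\]
On the other hand,
\[
\pi(P_jS_{\far}\psi)^2\leq\Big(\sum_{i\,:\,|i-j|\geq2}\|P_jSw_i\|\Big)^2\leq C\sum_{i\,:\,|i-j|\geq2}|j-i|^{3/2}\|P_jSw_i\|^2.
\]
Summing over $j$ proves the first estimate. The three remaining block diagonals of $S$ contribute at most $3\|S\|\|\psi\|_\phi$.
\end{proof}

For the rest of this section we take $\Lambda=\Gamma$ and $\phi(z)=\log\|z\|$, and we let $\Omega$ be the projective plane with the metric $\|\Pi_\omega-\Pi_{\omega'}\|$. Write $\hat z:=z/\|z\|$.

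Given $\varps>0$, partition $\Omega$ into cells $\Omega_a$ of diameter at most $\varps$, such that every ball of radius $3\varps$ meets at most $C$ cells. Choose $\omega_a\in\Omega_a$ and put
\[
Z_a:=\{z\mid\|\Pi_\omega\hat z\|_{\HS}\leq3\varps\text{ for some }\omega\in\Omega_a\}.
\]
If $\|\Pi_\omega\hat z\|_{\HS}\leq3\varps$, then $\omega$ is within $3\varps$ of the line through a top left singular vector of $z$. So each $z$ lies in at most $C$ of the sets $Z_a$. Moreover,
\begin{equation}\label{eq:cells}
\|\Pi_{\omega_a}\hat z\|_{\HS}\leq5\varps\qquad(z\in Z_a).
\end{equation}

\begin{lemma}\label{lem:kernel-tau}
The kernels $(z,\omega)\mapsto\theta(\log\|\Pi_\omega\hat z\|_{\HS}-\sigma)$ have Schur norm at most $C$, for all $\sigma\in\RR$.
\end{lemma}

\begin{proof}
Put $\varps:=e^\sigma$. The kernel is supported in the union of the sets $Z_a\times\Omega_a$, so by (S2) it suffices to consider one of them. With $\Pi:=\Pi_{\omega_a}$ we have
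\[
\varps^{-1}\Pi_\omega\hat z=\Big(\Pi_\omega\big(\Pi+\varps^{-1}(1-\Pi)\big)\Big)\cdot\Big(\big(\varps^{-1}\Pi+1-\Pi\big)\hat z\Big).
\]
The first factor has norm at most $2$ on $\Omega_a$, and by \eqref{eq:cells} the second has norm at most $6$ on $Z_a$. The kernel is the smooth function $(U,V)\mapsto\vartheta(\|UV\|_{\HS}^2)$ of these two factors, so (S1) applies.
\end{proof}

The next lemma provides the gain from a long jump.

\begin{lemma}\label{lem:jump}
Let $k\in\RR$. Suppose that $\psi$ is supported in $\{\tau_\omega(z)\leq k\}$, and that $\mu$ is slabwise bounded and supported in $\{\tau_\omega(z)\geq k+8\lambda\}$. If $S$ is $T$ or its transpose, then
\[
\|\mu S\psi\|_\phi\leq C\lambda^{-1}\|\psi\|_\phi.
\]
\end{lemma}

\begin{proof}
The term $\mu S_{\far}\psi$ is handled by Lemma \ref{lem:slabs} and \eqref{eq:tame}. It is therefore enough to show that
\[
\pi(\mu P_jSP_i\psi)\leq C\lambda^{-1}\pi(P_i\psi)\qquad(|i-j|\leq1).
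\]
Take the cells above with $\varps:=e^{k-i\lambda}$, and let $Z_a'$ be the intersection of $Z_a$ with the $i$th slab. For $\omega\in\Omega_a$, the vector $P_i\psi(\cdot,\omega)$ is supported in $Z'_a$. By \eqref{eq:cells}, we have $\tau_{\omega_a}\leq k+3\lambda$ on $Z_a'$.

Suppose that $z$ lies in the $j$th slab, that $\omega\in\Omega_a$, and that $\mu(z,\omega)\neq0$. Then
\[
\|\Pi_{\omega_a}z\|_{\HS}\geq e^{k+8\lambda}-\sqrt3\,\varps\|z\|\geq e^{k+8\lambda}-\sqrt3\,e^{k+2\lambda}\geq e^{k+7\lambda}.
\]
Thus $z$ belongs to $Y_a:=\{\tau_{\omega_a}\geq k+7\lambda\}$. By \eqref{eq:tame}, $\|1_{Y_a}S1_{Z'_a}\|\leq C/\lambda$.

Now let $P_i\psi=\langle\xi,w\rangle$ be a representation. Put $w':=\bigoplus_aP_j1_{Y_a}S1_{Z_a'}w$. For $\omega\in\Omega_a$, let $\xi'(\omega)$ be $\xi(\omega)$ placed in the $a$th summand. Then $\mu P_jSP_i\psi=\mu\langle\xi',w'\rangle$. Since the sets $Z'_a$ have bounded overlap, $\|w'\|\leq C\lambda^{-1}\|w\|$.
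\end{proof}

\section{Ordered products}

The purpose of this section is to prove the following estimate. Integrating Lemma \ref{lem:small-steps} would only give it with $c=0$.

\begin{prop}\label{prop:scale}
There is a constant $c>0$ such that the following holds for all large $R$. If $\kappa\in[5R,11R]$ and $B\subset\Lambda$ is a ball of radius $R^{13}$, then
\[
\big\|1_B1_{H(R)}\big((\E^v_\kappa-\E^v_{4R})\circ T\big)1_{H(R)}\big\|\leq CR^{-c}.
\]
The same is true with $u$ in place of $v$.
\end{prop}

\subsection{Splitting one scale}

Fix once and for all an integer $\nu\geq26s_0+3$, with $s_0\geq0$ as in Theorem \ref{thm:RD}. Put
\[
M:=\lfloor R^{1/(8\nu)}\rfloor,\qquad b:=M^{2\nu},\qquad\lambda:=\frac{\kappa-4R}{10M},\qquad\kappa_j:=4R+10j\lambda.
\]
For large $R$ we have $b^2\leq R^{1/2}\leq\lambda\leq R/M$. All slabs below have width $\lambda$.

Fix a smooth probability density $\eta$ supported in $[0,1]$. For $1\leq j\leq M$ define
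\[
\eta_j(\sigma):=\frac1\lambda\,\eta\Big(\frac{\sigma-\kappa_j}{\lambda}\Big)-\frac1\lambda\,\eta\Big(\frac{\sigma-\kappa_{j-1}}{\lambda}\Big),\qquad\Theta_j(r):=\int\theta(r-\sigma)\eta_j(\sigma)\,d\sigma.
\]
Both $\eta_j$ and $\Theta_j$ are supported in $[\kappa_{j-1},\kappa_j+2\lambda]$. For indices that differ by at least two, these intervals are at least $8\lambda$ apart.

\begin{lemma}\label{lem:average}
Let $r(x,y)$ be a kernel with $\|\theta(r-\sigma)\|_{\Sch}\leq C$ for all $\sigma$. Let $\epsilon(x,y)=\epsilon_1(x)+\epsilon_2(y)$, where each $\epsilon_i$ takes values in an interval of length $O(\lambda)$. Then $\|\Theta_j(r+\epsilon)\|_{\Sch}\leq C$. If $\epsilon_1$ and $\epsilon_2$ are $O(b)$, then also
\[
\|\Theta_j(r+\epsilon)-\Theta_j(r)\|_{\Sch}\leq Cb/\lambda.
\]
\end{lemma}

\begin{proof}
We have $\Theta_j(r+\epsilon)=\int\theta(r-\sigma)\eta_j(\sigma+\epsilon)\,d\sigma$, and the integrand vanishes identically for $\sigma$ outside an interval of length $O(\lambda)$. Fourier inversion gives $\|\eta_j(\sigma+\epsilon)\|_{\Sch}\leq C/\lambda$. In the second case it also gives $\|\eta_j(\sigma+\epsilon)-\eta_j(\sigma)\|_{\Sch}\leq Cb/\lambda^2$.
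\end{proof}

Apply Lemma \ref{lem:localise} to $T$, with the function $(\alpha,\beta)$ and the parameter $b/2$, and call the result $\widetilde T$. It is self-adjoint and has $(\alpha,\beta)$-propagation at most $b$. By \eqref{eq:heights},
\begin{equation}\label{eq:tilde}
\|\widetilde T\|\leq1,\qquad\|T-\widetilde T\|\leq C/b,\qquad\|[h_3,\widetilde T]\|\leq C.
\end{equation}
Define the self-adjoint operators
\[
A_j:=1_{H(2R)}\big(\Theta_j(\log|\Delta v|)\circ\widetilde T\big)1_{H(2R)}.
\]
Here $\Theta_j(\log|\Delta v|)=\int\E^v_\sigma\,\eta_j(\sigma)\,d\sigma$. Since $\beta\leq2R$ on $H(2R)$, Lemma \ref{lem:small-steps} and \eqref{eq:tilde} give
\begin{equation}\label{eq:pieces}
\|A_j\|\leq\frac CM,\qquad\Big\|\sum_{j=1}^MA_j-1_{H(2R)}\big((\E^v_\kappa-\E^v_{4R})\circ T\big)1_{H(2R)}\Big\|\leq\frac CM.
\end{equation}

\subsection{Long ordered products are small}

\begin{lemma}\label{lem:ordered}
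If $j_1<\dots<j_\nu$ all have the same parity, then
\[
\|1_B1_{H(R)}A_{j_1}\cdots A_{j_\nu}\|\leq C/b.
\]
\end{lemma}

\begin{proof}
The product has $(\alpha,\beta)$-propagation at most $\nu b$. By (S2), it suffices to prove the estimate with $H(R)$ replaced by $H_0:=H(R)\cap H(p,b)$, for a point $p$ with $|p|\leq R+b$. Let $h_2^0$, $h_3^0$ and $\beta^0$ be the values of $h_2$, $h_3$ and $\beta$ corresponding to $p$. For $x\in H_0$ and $y\in\Lambda$ put
\[
m_i(x,y):=\Theta_{j_i}\big(\tau_{\omega(x)}(x^{-1}y)+\beta^0\big).
\]
By \eqref{eq:key}, we also have
\begin{equation}\label{eq:two-faces}
m_i(x,y)=\Theta_{j_i}\big(t(x,y)+(h_2^0-h_2(x))+(h_3(y)-h_3^0)\big).
\end{equation}
For operators $S_1,\dots,S_\nu$ define $W(S_1,\dots,S_\nu):=W_\nu$ recursively by
\[
W_0:=1_{H_0},\qquad W_i:=m_i\circ(W_{i-1}S_i).
\]
Explicitly, with $y_0=x\in H_0$ and $y_\nu=y$,
\[
W(S_1,\dots,S_\nu)(x,y)=\sum_{y_1,\dots,y_{\nu-1}}\ \prod_{i=1}^\nu S_i(y_{i-1},y_i)\,m_i(x,y_i).
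\]
The lemma follows from the next three steps.

\medskip\noindent\emph{Step 1: $\|1_BW(T,\dots,T)\|\leq C/R$.}
Here we view the paths from $x$. For $z\in\Gamma$ and $\omega$ in the projective plane, put $\mu_i(z,\omega):=\Theta_{j_i}(\tau_\omega(z)+\beta^0)$. Define
\[
\psi_1:=\mu_1f,\qquad\psi_{i+1}:=\mu_{i+1}\,T^{\mathsf T}\psi_i.
\]
Substituting $y_i=xz_i$ and using the left invariance of $T$, we find that
\[
W(T,\dots,T)(x,xz)=\psi_\nu(z,\omega(x))\qquad(x\in H_0).
\]
Let $\phi(z):=\log\|z\|$, so that $\tau_\omega(z)=\log\|\Pi_\omega\hat z\|_{\HS}+\phi(z)$. By Lemmas \ref{lem:kernel-tau} and \ref{lem:average}, each $\mu_i$ is slabwise bounded. Hence $\|\psi_1\|_\phi\leq C\|f\|_2\leq C$.

The supports of $\Theta_{j_i}$ and $\Theta_{j_{i+1}}$ are at least $8\lambda$ apart, so Lemma \ref{lem:jump} applies at every step and gives $\|\psi_\nu\|_\phi\leq C\lambda^{1-\nu}$. By \eqref{eq:maximal}, the function $h(z):=\sup_\omega|\psi_\nu(z,\omega)|$ satisfies
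\[
\|h\|_2\leq C\lambda^{1-\nu},\qquad|W(T,\dots,T)(x,y)|\leq h(x^{-1}y).
\]
Identify $\Lambda$ with $\Gamma$ by a left translation. For $\xi$ supported in $B$ we then have $|W(T,\dots,T)^*\xi|\leq|\xi|*h$. Theorem \ref{thm:RD} now yields
\[
\|1_BW(T,\dots,T)\|\leq CR^{13s_0}\lambda^{1-\nu}\leq C/R.
\]

\medskip\noindent\emph{Step 2: $\|W(T,\dots,T)-W(\widetilde T,\dots,\widetilde T)\|\leq C/b$.}
Now we view the paths from infinity. We use families on $\Lambda\times H_0$, with the slabs defined by $h_3$. By \eqref{eq:two-faces} and Lemmas \ref{lem:kernel-t} and \ref{lem:average}, each kernel $m_i'(y,x):=m_i(x,y)$ is slabwise bounded. For a finitely supported vector $\xi$, consider the family
\[
\psi:=S_1m_1'S_2m'_2\cdots S_\nu m'_\nu\,\xi.
\]
Then $(W(S_1,\dots,S_\nu)\xi)(x)=\psi(x,x)$ for $x\in H_0$. So \eqref{eq:maximal} and Lemma \ref{lem:slabs} give
\[
\|W(S_1,\dots,S_\nu)\|\leq C\prod_{i=1}^\nu\big(\|S_i\|+\lambda^{-1}[S_i]_{h_3}\big).
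\]
By \eqref{eq:heights} and \eqref{eq:tilde}, the factor belonging to $T$ or $\widetilde T$ is at most $C$, and the factor belonging to $T-\widetilde T$ is at most $C/b$. The claim follows because $W$ is multilinear.

\medskip\noindent\emph{Step 3: $\|W(\widetilde T,\dots,\widetilde T)-1_{H_0}A_{j_1}\cdots A_{j_\nu}\|\leq C/b$.}
Let $W_i$ be the operators in the recursion with every $S_i=\widetilde T$. Put
\[
V_i:=1_{H_0}A_{j_1}\cdots A_{j_i},\qquad n_i:=\Theta_{j_i}(\log|\Delta v|).
\]
All the kernels $W_i$, $V_i$, $W_{i-1}\widetilde T$ and $V_{i-1}\widetilde T$ are supported in $H_0\times H(p,(\nu+1)b)$, which lies in $H(2R)^2$. On this set, \eqref{eq:two-faces} and Lemmas \ref{lem:average} and \ref{lem:kernel-t} show that
\begin{equation}\label{eq:m-n}
\|m_i-n_i\|_{\Sch}\leq Cb/\lambda+Ce^{-4R}\leq C/b.
\end{equation}

Next, write $\E^v_\sigma\circ S$ as a Fourier integral of the operators $U_\zeta SU_\zeta^*$, where $U_\zeta:=\exp(i\,e^{-\sigma}\operatorname{Re}(\bar\zeta v))$ and $\zeta\in\KK$. If $V$ has $v$-propagation at most $r$, then $\|[U_\zeta,V]\|\leq C|\zeta|re^{-\sigma}\|V\|$ by (S3). Hence
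\[
\|\E^v_\sigma\circ(V\widetilde T)-V(\E^v_\sigma\circ\widetilde T)\|\leq Cre^{-\sigma}\|V\|.
\]
The operator $V_0$ is diagonal. For $i\geq2$, the $v$-propagation of $V_{i-1}$ is at most $\nu\exp(\kappa_{j_{i-1}}+2\lambda)$, while $\sigma\geq\kappa_{j_{i-1}}+10\lambda$ on the support of $\eta_{j_i}$. Integrating against $\eta_{j_i}$, we get
\[
\|n_i\circ(V_{i-1}\widetilde T)-V_i\|\leq Ce^{-\lambda}.
\]
Together with \eqref{eq:m-n}, this shows that $\|W_i-V_i\|\leq C\|W_{i-1}-V_{i-1}\|+C/b$. Since $W_0=V_0$, the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scale}]
Put $F:=1_B1_{H(R)}$, and let $J$ be the set of even or the set of odd integers in $[1,M]$. For real $r$ consider
\[
U(r):=\prod_{j\in J}(1+irA_j),
\]
with the indices increasing from left to right. The $A_j$ are self-adjoint, so $\|1+irA_j\|^2=1+r^2\|A_j\|^2$. By \eqref{eq:pieces}, $U(r)$ and all of its subproducts have norm at most $C$ when $|r|\leq\sqrt M$.

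Let $U_0$ be the sum of the terms of degree less than $\nu$ in the polynomial $U$. Grouping the other terms according to their first $\nu$ indices gives
\[
U(r)-U_0(r)=(ir)^\nu\sum_{j_1<\dots<j_\nu}A_{j_1}\cdots A_{j_\nu}\prod_{j\in J,\ j>j_\nu}(1+irA_j).
\]
For $|r|\leq\sqrt M$, Lemma \ref{lem:ordered} therefore implies that
\[
\|F(U(r)-U_0(r))\|\leq CM^{3\nu/2}/b\leq C.
\]
Thus $FU_0$ is a polynomial of degree less than $\nu$ which is bounded by $C$ on $[-\sqrt M,\sqrt M]$. By rescaling and Lagrange interpolation, its derivative at zero has norm at most $CM^{-1/2}$. This derivative is $iF\sum_{j\in J}A_j$.

Adding the two parities and using \eqref{eq:pieces} proves the proposition with $c=1/(16\nu)$. The statement for $u$ is its mirror image under $\iota$.
\end{proof}

\section{Summing over the scales}\label{sec:proof}

Proposition \ref{prop:scale} controls the coordinates $u$ and $v$ on balls. The remaining coordinate $s$ behaves as it would in rank one, and can be dealt with by counting.

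\begin{lemma}\label{lem:boxes}
Let $R$ be a large integer. Let $Y$ be a kernel on $H(R)\times H(R)$ with $|Y(x,y)|\leq|T(x,y)|$, supported where $|\Delta u|,|\Delta v|\leq e^{12R}$. Then
\[
\|Y\|\leq C\sup_B\|1_BY\|+CR^{-1}\qquad\text{and}\qquad\|Y\|\leq C_R\|T\|_2+CR^{-1}.
\]
Here $B$ ranges over the balls of radius $R^{13}$, and $C_R$ depends only on $R$ and $\Gamma$.
\end{lemma}

\begin{proof}
The entries of $n_x^{-1}n_y$ above the diagonal are $\Delta u$, $\Delta v$ and a corner entry, which we call $s(x,y)$. Let $Y^{\near}$ be the part of $Y$ where $|s(x,y)|<\exp(R^{12})$, and put $Y^{\far}:=Y-Y^{\near}$.

Let $a_j:=\diag(e^{j/2},1,e^{-j/2})$. Conjugation by $a_j^{-1}$ multiplies $u$ and $v$ by $e^{-j/2}$, and $s$ by $e^{-j}$. Fix a uniform lattice in $N$ with a relatively compact fundamental domain $\mathcal F$. For each $j$, the conditions $a_j^{-1}n_xa_j\in n\mathcal F$, with $n$ in this lattice, partition $H(R)$ into sets that we call \emph{$j$-tiles}.

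Take first $j=R^{12}$. On the support of $Y^{\near}$, the element $a_j^{-1}n_x^{-1}n_ya_j$ stays in a fixed compact set. So $Y^{\near}$ connects each $j$-tile with boundedly many others. Each tile has diameter $O(j)$, and (S2) gives
\[
\|Y^{\near}\|\leq C\sup_B\|1_BY\|+C\|Y^{\far}\|.
\]
Also $d(x,y)\leq R^{13}$ on the support of $Y^{\near}$, so $\|Y^{\near}\|\leq C_R\|T\|_2$. It remains to show that $\|Y^{\far}\|\leq C/R$.

Partition $H(R)$ into $O(R^2)$ sets on which $(\alpha,\beta)$ lies in a unit square. Fix two of these sets, $I$ and $I'$, and an integer $j\geq R^{12}$. Let $Y'$ be the part of $Y$ on $I\times I'$ where $e^j\leq|s(x,y)|<e^{j+1}$. On its support, $x^{-1}y$ belongs to
\[
\Gamma_j:=\{g\in\Gamma\mid|\log\|g\|-j|\leq CR\},
\]
and $m:=a_j^{-1}n_x^{-1}n_ya_j$ belongs to the compact set
\[
\mathcal M:=\{|u|\leq\tfrac12,\ |v|\leq\tfrac12,\ 1\leq|s|\leq e\}\subset N.
\]
We claim that, for each $g\in\Gamma$, at most $C$ pairs $(x,y)$ in the support of $Y'$ have $x^{-1}y=g$ and $x$ in a given $j$-tile.

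Let $(x_1,y_1)$ and $(x_2,y_2)$ be two such pairs, and put $\gamma:=x_2x_1^{-1}=y_2y_1^{-1}$. Let the tile correspond to the lattice point $n$, and put $z:=a_jn$. For $i=1,2$ we can write
\[
x_i=z\,n_i\,d_i\,k_i,\qquad y_i=z\,n_im_i\,d_i'\,k_i',
\]
where $n_i\in\mathcal F$, $m_i\in\mathcal M$, $k_i,k_i'\in K$, $d_i=a_j^{-1}a_{x_i}$ and $d_i'=a_j^{-1}a_{y_i}$. The diagonal matrices $d_i$ and $d'_i$ have increasing entries, because $j$ is much larger than $R$. Moreover $d_2d_1^{-1}$ and $d_2'd_1'^{-1}$ are bounded. With $Z:=n_2^{-1}z^{-1}\gamma zn_1$ we have
\[
Z=d_2k_2k_1^{-1}d_1^{-1},\qquad m_2^{-1}Zm_1=d_2'k_2'k_1'^{-1}d_1'^{-1}.
\]
In both of these matrices, all entries on or above the diagonal are therefore bounded.

These entries depend linearly on $Z$, and we check that they determine it. For $m_i\in\mathcal M$ the two upper right minors $s$ and $uv-s$ are non-zero. So $m_i=l_iw_0l_i'$ with $l_i$ and $l_i'$ invertible and lower triangular. If both $Z$ and $m_2^{-1}Zm_1$ are strictly lower triangular, then $l_2^{-1}Zl_1$ is both strictly lower and strictly upper triangular, and hence $Z=0$.

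By compactness of $\mathcal M$, it follows that $Z$ is bounded, and hence so is $z^{-1}\gamma z$. Now $\gamma$ lies in a fixed conjugate of $\Gamma$. By cocompactness, a bounded subset of $G$ contains a uniformly bounded number of elements of any conjugate of $\Gamma$. This proves the claim.

The claim shows that the rows of $Y'$ in a single tile have Hilbert--Schmidt norm at most $C\|f1_{\Gamma_j}\|_2$. As $Y'$ connects each tile with boundedly many others, (S2) gives $\|Y'\|\leq C\|f1_{\Gamma_j}\|_2$. On $\Gamma_j$ we have $\ell\geq j/2$, and each group element lies in $O(R)$ of the sets $\Gamma_j$. Summing over $I$, $I'$ and $j$, and using the Cauchy--Schwarz inequality and \eqref{eq:basic}, we conclude that
\[
\|Y^{\far}\|\leq CR^4\sum_{j\geq R^{12}}\|f1_{\Gamma_j}\|_2\leq CR^4\Big(\sum_{j\geq R^{12}}j^{-2}\Big)^{1/2}R^{1/2}\|\ell f\|_2\leq CR^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
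Let $T$ satisfy \eqref{eq:standing}. For $R$ a large power of two, put
\[
m(R):=\sup_\Lambda\big\|1_{H(R)}\big(\E^u_{4R}\E^v_{4R}\circ T\big)1_{H(R)}\big\|.
\]
On any finite subset of $\Gamma$ all the cutoffs are eventually equal to one, so $\|T\|\leq\liminf_Rm(R)$. We will show that
\begin{equation}\label{eq:recursion}
m(2R)\leq m(R)+CR^{-c}.
\end{equation}

By \eqref{eq:heights}, the operator in the definition of $m(2R)$ has uniformly bounded commutators with $\alpha$ and $\beta$. By Lemma \ref{lem:localise}, its norm is at most $C/R$ plus the supremum of the norms of its compressions to the sets $H(p,R)$ with $|p|\leq3R$. Translating by an element of $A$ moves $p$ to the origin. Each such compression therefore has norm at most
\[
\big\|1_{H(R)}\big(\E^u_\kappa\E^v_{\kappa'}\circ T\big)1_{H(R)}\big\|
\]
on some other coset, with $\kappa,\kappa'\in[5R,11R]$. Consider
\[
Y:=1_{H(R)}\Big(\big(\E^u_\kappa\E^v_{\kappa'}-\E^u_{4R}\E^v_{4R}\big)\circ T\Big)1_{H(R)}.
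\]
The multiplier here equals $\E^u_\kappa(\E^v_{\kappa'}-\E^v_{4R})+\E^v_{4R}(\E^u_\kappa-\E^u_{4R})$. So Proposition \ref{prop:scale} gives $\|1_BY\|\leq CR^{-c}$ for all balls of radius $R^{13}$. The first estimate in Lemma \ref{lem:boxes} upgrades this to $\|Y\|\leq CR^{-c}$, which proves \eqref{eq:recursion}.

The second estimate in Lemma \ref{lem:boxes} gives $m(R)\leq C_R\|T\|_2+C/R$. Summing \eqref{eq:recursion} over the dyadic scales from $R$ onwards, we find that $\|T\|\leq CR^{-c}+C_R\|T\|_2$. By homogeneity, and by passing to real and imaginary parts, every $T\in\CC\Gamma$ satisfies
\[
\|T\|\leq CR^{-c}\big(\|T\|+L(T)\big)+C_R\|T\|_2.
\]
For large $R$ the term $CR^{-c}\|T\|$ can be absorbed into the left side. After adjusting the constants, we arrive at
\begin{equation}\label{eq:final}
\|T\|\leq CR^{-c}L(T)+C_R\|T\|_2\qquad(T\in\CC\Gamma).
\end{equation}

Let $\mathcal L$ be the set of elements with trace zero and $L(T)\leq1$. The function $\ell$ is proper and vanishes only at the identity. So, by \eqref{eq:basic}, $\mathcal L$ is totally bounded for $\|\cdot\|_2$. Applying \eqref{eq:final} to differences of elements of $\mathcal L$, with $R$ arbitrarily large, shows that $\mathcal L$ is totally bounded in the operator norm. Theorem \ref{thm:criterion} completes the proof.
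\end{proof}

\section{Examples}

Theorem \ref{thm:A} applies, with any base point, to every torsion-free uniform lattice in $\SL_3(\RR)$ or $\SL_3(\CC)$. For concrete examples, take an order in a central division algebra of degree three over $\mathbb Q$ or over an imaginary quadratic field. Its units of reduced norm one form a uniform lattice, which has torsion-free subgroups of finite index. These groups have property (T) and exponential growth, and they contain $\ZZ^2$.

We now turn to Connes' triple \cite[Section IV.9]{Con94}. Its Hilbert space consists of the square integrable complex differential forms on $X$, on which $\Gamma$ acts by translation. For a parameter $\varrho>0$, its Dirac operator is
\[
D_\varrho:=d+d^*+\varrho\,c(\nabla\varphi),\qquad\varphi:=\tfrac12d(o,\cdot)^2,
\]
where $c$ is the sum of exterior and interior multiplication.

\begin{proof}[Proof of Corollary \ref{cor:B}]
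The action of $\Gamma$ on $X$ is free. Choose a fundamental domain $\mathcal D$ containing $o$ in its interior. Transporting the value of a form at $x^{-1}z$ to the point $z\in\mathcal D$ identifies the Hilbert space with
\[
\int_{\mathcal D}^\oplus\ell^2(\Gamma)\otimes{\textstyle\bigwedge}_\CC T_z^*X\,dz,
\]
where $\Gamma$ acts in each fibre by the right regular representation. Under this identification, $\nabla\varphi(x^{-1}z)$ becomes $-\Phi^z(x)$, where $\Phi^z(x):=\exp_z^{-1}(xo)$. Since $d+d^*$ commutes with $\Gamma$,
\[
\|[D_\varrho,T]\|=\varrho\operatorname*{ess\,sup}_{z\in\mathcal D}\|[c(\Phi^z),T]\|.
\]
The entries of $[c(\Phi^z),T]$ are continuous in $z$, so its norm is lower semicontinuous. The essential supremum is therefore at least the value at $z=o$. This value is $L(T)$ for the Clifford module $\SS=\bigwedge_\CC T_o^*X$. Hence the unit ball of the seminorm of $D_\varrho$ is contained in $\varrho^{-1}$ times that of $L$, and the result follows from Theorems \ref{thm:A} and \ref{thm:criterion}.
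\end{proof}

\begin{remark}\label{rem:limits}
The phase of $D$ is essential in Lemma \ref{lem:small-steps}, which makes the pieces $A_j$ small. We have no substitute for that lemma when $D$ is replaced by $|D|$.

The restriction to $\SL_3$ enters through \eqref{eq:key}. The function $\tau_\omega$ measures displacement in the quotient $\KK^3/\omega$. This quotient is two-dimensional, so its symmetric space has rank one modulo scalars. That is why cutoffs in $\tau_\omega$ are bounded Schur multipliers both when viewed from the point $x$ (Lemma \ref{lem:kernel-tau}) and when viewed from infinity (Lemma \ref{lem:kernel-t}). For $\SL_n$ with $n\geq4$ the quotient has higher rank, and the second of these arguments is not available.
\end{remark}

\end{document}
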